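\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,stmaryrd,esint,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\js}{\llbracket\sigma\rrbracket}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\begin{document}

\title[Sharp $H^2$-regularity for a constrained transmission problem]{Sharp $H^2$-regularity for a transmission problem with geometric constraint in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

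\begin{abstract}
A transmission problem is considered in a domain of $\R^{n+1}$ whose interface, the graph of a function $u$, may touch the bottom of the domain. For $u\in W_p^2$ with $p\ge n$ and $p>1$, the variational solutions are shown to be $H^2$-regular on both sides of the interface if and only if a sign condition links the jump of the coefficient to the slope of $u$ at the lateral boundary. The estimate depends on $u$ only through its norm, even in the critical case $p=n$, where $u$ need not be Lipschitz continuous. This covers the three-dimensional problem with $u\in H^2$. The range of $p$ is optimal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%

Piecewise $H^2$-regularity is studied for a transmission problem whose interface is a graph lying above a flat obstacle. We work in arbitrary dimension and determine which contact angles at the lateral boundary, and which integrability exponents for the second derivatives of the graph, guarantee this regularity.

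Let $n\ge1$ and let $D\subset\R^n$ be a bounded domain which is \emph{convex or of class $C^{1,1}$}, with outer unit normal $\nu$. Fix $H>0$ and $d>0$. With $u\in C(\bar D)$ satisfying $u\ge-H$ we associate the domain
$$
\Omega(u):=\{(x,z)\in D\times\R\,:\,-H<z<u(x)+d\}\,,
$$
its two parts
$$
\Omega_1(u):=\Omega(u)\cap\{z<u(x)\}\,,\qquad \Omega_2(u):=\Omega(u)\cap\{z>u(x)\}\,,
$$
and the interface $\Sigma(u):=\Omega(u)\cap\{z=u(x)\}$. Nothing is assumed about the coincidence set $\{u=-H\}$, so $\Omega_1(u)$ may have cusps and infinitely many components. Given positive numbers $\sigma_1\ne\sigma_2$, we put $\sigma:=\sigma_i$ in $\Omega_i(u)$ and consider
\begin{subequations}\label{psi}
\begin{align}
-\dv(\sigma\nabla\psi)&=f\quad\text{in }\ \Omega(u)\,,\\
\llbracket\psi\rrbracket=\llbracket\sigma\nabla\psi\rrbracket\cdot(-\nabla u,1)&=0\quad\text{on }\ \Sigma(u)\,,\label{psib}\\
\psi&=h\quad\text{on }\ \partial\Omega(u)\,.
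\end{align}
\end{subequations}
Here $\theta_i$ is the restriction of a function $\theta$ to $\Omega_i(u)$ and $\llbracket\theta\rrbracket:=\theta_1-\theta_2$ on $\Sigma(u)$. In particular, $\js=\sigma_1-\sigma_2$.

\medskip

For $f=0$, the function $\psi$ is the electrostatic potential in a microelectromechanical system (MEMS), in which a dielectric plate $\Omega_2(u)$ is deflected towards a ground plate at height $-H$ and may come to rest on it \cite{LW18}. The physical dimension is $n=2$, and the bending energy of the plate controls $u$ in $H^2(D)$.

The starting point of the present work is the paper \cite{LW21} by Lauren\c{c}ot and Walker, which deals with $n=1$ and $u\in H^2(D)$ under a sign condition at the two end points of $D$ (see Remark~\ref{rem.sign}). There, $\psi_i$ is bounded in $H^2(\Omega_i(u))$ in terms of $\|u\|_{H^2(D)}$, whatever the coincidence set. That bound is used in \cite{LW22} to construct stationary states, and a model with a flat interface is treated in \cite{LW20}. The proof in \cite{LW21} rests on the planar corner theory of \cite{Lem77}, on the embedding of $H^2(D)$ in $C^1(\bar D)$, and on the fact that the curvature terms in an integral identity are of lower order. None of these is available for $n=2$: the gradient of $u\in H^2(D)$ may be unbounded, and the curvature terms scale exactly like the quantity to be estimated.

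Other known results address these difficulties separately. For a smooth interface crossing the boundary, Druet \cite{Dr13} obtains square integrable second derivatives under compatibility conditions on the contact angle and the data. Gradient estimates in $L_q$ are known for $C^1$ and for Reifenberg flat interfaces \cite{ERS07,Ja18}. Estimates which do not depend on the distance between interfaces are proved in \cite{LV00,DX22} for interfaces of class $C^{1,\alpha}$ or smoother. In the absence of an interface, curvatures in $L_n$ are known to be at the threshold for $H^2$-regularity in Lipschitz domains of $\R^{n+1}$, see \cite{CM18,ACCFM} and the work of Maz'ya quoted there. These last results use the smallness of the curvature at small scales, which is not uniform on bounded subsets of $W_n^2$.

\medskip

To state our results we fix an exponent
\begin{equation}\label{p}
p\in(1,\infty)\,,\qquad p\ge n\,,
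\end{equation}
and introduce the sets of deflections
\begin{align*}
\cU&:=\{u\in W_p^2(D)\,:\,u=0\text{ on }\partial D\,,\ u\ge-H\text{ in }D\}\,,\\
\cU_+&:=\{u\in\cU\,:\,\js\,\partial_\nu u\ge0\text{ a.e. on }\partial D\}\,.
\end{align*}
The piecewise $H^2$-functions satisfying \eqref{psib} form the space
$$
\cH(u):=\big\{\theta\in H^1(\Omega(u))\,:\,\theta_i\in H^2(\Omega_i(u)),\ i=1,2,\ \dv(\sigma\nabla\theta)\in L_2(\Omega(u))\big\}
$$
(see Section~\ref{sec.bv}), with norm $\|\theta\|_{\cH(u)}:=\|\theta_1\|_{H^2(\Omega_1(u))}+\|\theta_2\|_{H^2(\Omega_2(u))}$.

\begin{theorem}\label{Thm1}
Suppose \eqref{p}. Let $u\in\cU$ with $\|u\|_{W_p^2(D)}\le\kappa$, $f\in L_2(\Omega(u))$, and $h\in\cH(u)$. Let $\psi\in h+H_0^1(\Omega(u))$ be the variational solution to \eqref{psi}.
\begin{itemize}
\item[(a)] If $u\in\cU_+$, then $\psi\in\cH(u)$, so that $\psi$ is a strong solution, and
$$
\|\psi\|_{\cH(u)}\le c(\kappa)\big(\|f\|_{L_2(\Omega(u))}+\|h\|_{\cH(u)}\big)\,.
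$$
\item[(b)] Without any sign condition, for every open set $D'\Subset D$ and $i=1,2$,
$$
\|\psi_i\|_{H^2(\Omega_i(u)\cap(D'\times\R))}\le c(\kappa,D')\big(\|f\|_{L_2(\Omega(u))}+\|h\|_{\cH(u)}\big)\,.
$$
\end{itemize}
\end{theorem}

The choice $n=p=2$ gives the three-dimensional result in the energy space, with neither a Lipschitz bound nor a smallness assumption on $u$. It applies to rectangular plates, and to clamped plates for all values of $\sigma_1$ and $\sigma_2$. For $n=1$, the assumption $u\in H^2(D)$ of \cite{LW21} is relaxed to $u\in W_p^2(D)$ for some $p>1$. Neither the sign condition nor \eqref{p} can be weakened.

\begin{theorem}\label{Thm2}
Let $f=0$.
\begin{itemize}
\item[(a)] Suppose \eqref{p} and let $u\in\cU\setminus\cU_+$. Let $h\in H^1(\Omega(u))\cap C(\overline{\Omega(u)})$ be non-negative and not identically zero on $\partial\Omega(u)$, with $h=0$ on $\partial D\times\{0\}$. Then $\psi_1\notin H^2(\Omega_1(u))$ and $\psi_2\notin H^2(\Omega_2(u))$.
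\item[(b)] There are a non-negative $u\in C_c^1(D)\cap W_1^2(D)$, which belongs to $W_q^2(D)$ whenever $1\le q<n$, and $h\in\cH(u)$ such that $\psi_2\notin H^2(\Omega_2(u))$.
\end{itemize}
\end{theorem}

Boundary values as in (a) always exist in $\cH(u)$, see Example~\ref{ex1}. Consequently, \emph{for $u\in\cU$, problem \eqref{psi} is piecewise $H^2$-regular if and only if $u\in\cU_+$}. Part (b) adapts to our setting a phenomenon which is known for the Laplacian, see \cite[Section~2]{ACCFM}. It shows optimality within the scale $W_p^2$; finer scales are not considered here.

\begin{remark}\label{rem.sign}
For $D=(-L,L)$ our condition reads $\pm\js\partial_xu(\pm L)\ge0$: the larger coefficient has to occupy the smaller angle. In the arXiv version of \cite[Theorem~1.1]{LW21} the opposite inequality is printed, with the same convention for the jump. It has to be reversed. Indeed, if $\sigma_1<\sigma_2$, then $u(x)=H(x^2-L^2)/(2L^2)$ satisfies the printed inequality, whereas Theorem~\ref{Thm2}~(a) applies to this $u$ and the boundary values \eqref{hu} taken from \cite[Example~2.1]{LW21}. The sign enters \cite{LW21} only where \cite{Lem77} is invoked, and the result for clamped deflections is not affected.
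\end{remark}

The proof of Theorem~\ref{Thm1} follows \cite{LW21} in deriving a uniform estimate for smooth deflections from an integral identity, in which traces are only needed from $\Omega_2(u)$, and in then passing to the limit. The main new step is carried out in Section~\ref{sec.vs}. We prove beforehand, by first-order methods, an $L_q$-estimate for the gradient which is uniform on bounded subsets of $\cU_+$. It holds because, around each point, the graph of $u$ is almost flat at all dyadic scales except for a number of them controlled by $\kappa$. With this estimate the critical curvature terms become subquadratic, and no smallness is required to absorb them. This is done in Section~\ref{sec.h2}. The corner theory is replaced there by a barrier argument, the sign condition expressing that the distance to the lateral boundary is a supersolution across the interface. Theorem~\ref{Thm2} is proved in Section~\ref{sec.sharp}, and two technical lemmas in the appendices.

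We also obtain a counterpart of \cite[Theorem~1.3]{LW21} on continuous dependence. Denote by $\chi[u,f]\in H_0^1(\Omega(u))$ the variational solution to \eqref{psi} with $h=0$, extended by zero. For $h\in\cH(u)$ we have
\begin{equation}\label{red}
\psi=h+\chi[u,f+\dv(\sigma\nabla h)]\,.
\end{equation}

\begin{theorem}\label{Thm3}
Suppose \eqref{p}. Let $(u_k)_{k\ge1}$ be a sequence in $\cU_+$ with $u_k\rightharpoonup u$ in $W_p^2(D)$, and let $f_k\rightharpoonup f$ in $L_2(\R^{n+1})$. Then $\chi_k:=\chi[u_k,f_k]$ converges to $\chi:=\chi[u,f]$ strongly in $H^1(\R^{n+1})$ and weakly in $H^2(U)$ for each open set $U\Subset\Omega_i(u)$, $i=1,2$. Moreover, for $t\in\{0,d\}$ and $1\le q<2p/(p-1)$,
$$
\nabla\chi_{k,2}(\cdot,u_k+t)\longrightarrow\nabla\chi_2(\cdot,u+t)\quad\text{in }\ L_q(D,\R^{n+1})\,,
$$
and these traces are bounded in $L_{2p/(p-1)}(D,\R^{n+1})$.
\end{theorem}

\medskip

\paragraph{\textbf{Notation}}
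We set $N:=n+1$ and $e_z:=(0,\dots,0,1)$, and write $X=(x,z)$ for points in $\R^N$. Balls in $\R^N$ and $\R^n$ are denoted by $B_r(X)$ and $B_r'(x)$, respectively. The Hessian of a function on $\Omega(u)$ is understood piecewise, and $\|\cdot\|_q$ is the $L_q$-norm on the domain under consideration. We put
$$
q_0:=\frac{2p}{p-1}>2\,,\qquad q_1:=2q_0-2=\frac{2(p+1)}{p-1}\,.
$$
By \eqref{p}, $H^1(\R^N)$ embeds in $L_{q_1}(\R^N)$. Constants $c$ depend only on $D$, $H$, $d$, $p$, $\sigma_1$, $\sigma_2$, and on the parameters displayed. Constants $C$ may depend on all the data of the proof in which they occur.

%%%%%%%%%%%%%%%%
\section{The Boundary Values and the Deflections}\label{sec.bv}
%%%%%%%%%%%%%%%%

\subsection{Traces and Boundary Values}

As $u\in\cU$ need not be Lipschitz continuous, traces on the graphs are taken along vertical lines: if $\theta\in H^1(\Omega_i(u))$, then $\theta(x,\cdot)$ has limits at the end points of its interval of definition for a.e. $x$. For $\varphi\in C_c^\infty(\Omega(u))$ one has
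$$
\int_{\Omega_i(u)}\nabla(\theta\varphi)\,\rd X=(-1)^{i+1}\int_{\{u>-H\}}(\theta\varphi)(x,u(x))\,(-\nabla u(x),1)\,\rd x\,.
$$
To see this, we may assume that $\varphi$ is supported near a point of $\Sigma(u)$. Since $\nabla u\in L_2(D)$, approximating $\theta$ by functions smooth in $\Omega_i(u)$ shows that $(x,t)\mapsto(\theta\varphi)(x,u(x)+t)$ is of class $W_1^1$ in a half-space and obeys the chain rule. It remains to integrate its derivatives. The formula implies that a piecewise $H^2$-function belongs to $\cH(u)$ if and only if it satisfies \eqref{psib} a.e. on $\Sigma(u)$.

The only trace inequality on the graphs that we need does not involve their slope.

\begin{lemma}\label{L.tr}
Let $q\ge2$ and $F\in L_2(D,H^1(0,d))\cap L_{2q-2}(D\times(0,d))$, possibly vector-valued. Then, for $t\in\{0,d\}$,
$$
\|F(\cdot,t)\|_{L_q(D)}^q\le\|F\|_{2q-2}^{q-1}\Big(\frac1d\|F\|_2+q\|\partial_tF\|_2\Big)\,.
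$$
\end{lemma}

\begin{proof}
For a.e. $x\in D$ we have $|F(x,t)|^q\le\int_0^d|F|^{q-1}(|F|/d+q|\partial_tF|)(x,\tau)\,\rd\tau$. Integrate over $D$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{example}\label{ex1}
If $p\ge2$, $u\in\cU$, and $V>0$, then the function
\begin{equation}\label{hu}
h_u(x,z):=\frac{V}{d^2}\,(z-u(x))_+^2\,,\qquad(x,z)\in\overline{\Omega(u)}\,,
\end{equation}
from \cite[Example~2.1]{LW21} belongs to $\cH(u)$, because $\nabla u\in L_4(D)$. Its norm is controlled by $\|u\|_{W_p^2(D)}$, and it satisfies the assumptions of Theorem~\ref{Thm2}~(a). For any $p$, these assumptions are also met by a smooth bump function which is centered at a point $(x,u(x)+d)$, $x\in D$, and vanishes near $\{z\le u(x)\}$. Such a function belongs to $\cH(u)$ as well.
\end{example}

\subsection{Affine Approximation of the Deflections}

We call $y\in\partial D$ \emph{regular} if $\partial D$ has a tangent plane at $y$. Almost every boundary point is regular, and so is every boundary point which is nearest to some point of $D$. The assumption on $D$ implies that, for regular $y$,
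\begin{equation}\label{ext}
\nu(y)\cdot(x-y)\le c|x-y|^2\,,\qquad x\in D\,.
\end{equation}
We fix a bounded extension operator from $W_p^2(D)$ to $W_p^2(\R^n)$ and thereby regard $\cU$ and $\cU_+$ as subsets of
$$
\cV:=\{v\in W_p^2(\R^n)\,:\,v\ge-H\text{ in }D\}\,,\qquad\cV_+:=\{v\in\cV\,:\,\js\partial_\nu v\ge0\text{ a.e. on }\partial D\}\,.
$$
We write $\cV(\kappa)$ and $\cV_+(\kappa)$ for the subsets on which $\|v\|_{W_p^2(\R^n)}\le\kappa$. For $v\in\cV$, the coefficient $\sigma$ is extended to $\R^N$ by $\sigma_1$ below the graph of $v$ and by $\sigma_2$ above it.

Fix $s$ with $\max\{1,n/2\}<s<p$. The slope and the flatness of $v$ at scale $r$ are measured by
$$
A_v(x,r):=\fint_{B_r'(x)}\nabla v\,\rd y\,,\qquad\beta_v(x,r):=r^{1-n/s}\|\nabla^2v\|_{L_s(B_r'(x))}\,.
$$
By H\"older's inequality,
\begin{equation}\label{b0}
\beta_v(x,r)\le c\,r^{1-n/p}\|\nabla^2v\|_{L_p(B_r'(x))}\,.
\end{equation}

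\begin{lemma}\label{L.beta}
Let $v\in W_p^2(\R^n)$, $x\in\R^n$, $r>0$, and $A:=A_v(x,r)$. For $y,y'\in\overline{B_r'(x)}$,
\begin{gather}
\fint_{B_r'(x)}|\nabla v-A|+\frac1r\,|v(y)-v(y')-A\cdot(y-y')|\le c\,\beta_v(x,r)\,,\label{b1}\\
|v(y)-v(y')-A\cdot(y-y')|\le c\,r^{1-n/p}\|\nabla^2v\|_p\,(r|y-y'|)^{1/2}\,.\label{b2}
\end{gather}
If $r\le1$, then also
\begin{gather}
\int_{\partial D\cap B_{r/2}'(x)}|\nabla v-A|\,\rd S\le c\,r^{n-1}\beta_v(x,r)\,,\label{b3}\\
\sum_{j\ge0}\beta_v(x,2^{-j}r)^p\le c\,\|\nabla^2v\|_p^p\,.\label{b4}
\end{gather}
\end{lemma}

\begin{proof}
After scaling, \eqref{b1} and \eqref{b2} follow from Poincar\'e's inequality and the embeddings of $W_s^2(B_1')$ in $L_\infty(B_1')$ and of $W_p^2(B_1')$ in $C^{1/2}(\overline{B_1'})$. For \eqref{b3}, apply the trace inequality in $W_1^1(D)$ to $\zeta(\nabla v-A)$, where $\zeta\in C_c^\infty(B_r'(x))$ equals one on $B_{r/2}'(x)$ and $|\nabla\zeta|\le c/r$, and use \eqref{b1}.

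Finally, let $r_j:=2^{-j}r$ and let $a_k$ be the $L_p$-norm of $\nabla^2v$ on $B_{r_k}'(x)\setminus B_{r_{k+1}}'(x)$. H\"older's inequality on each annulus gives
$$
\beta_v(x,r_j)^s\le c\,r_j^{s-n}\sum_{k\ge j}r_k^{n(1-s/p)}a_k^s=c\,r_j^{s(1-n/p)}\sum_{k\ge j}2^{-(k-j)n(1-s/p)}a_k^s\,.
$$
Since $p\ge n$ and $s<p$, Young's inequality for convolutions in $\ell_{p/s}$ yields \eqref{b4}.
\end{proof}

The next two lemmas are proved in Appendix~\ref{app.dens} and Appendix~\ref{app.meas}.

\begin{lemma}\label{L.dens}
For $u\in\cU$ there are $v_k\in\cV\cap C^\infty(\R^n)$ such that $v_k>-H$ on $\bar D$ and $v_k\to u$ in $W_p^2(\R^n)$. If $u\in\cU_+$, they can be chosen such that each $v=v_k$ satisfies
\begin{equation}\label{strict}
\inf\{\js\,\nabla v(y)\cdot\nu(y)\,:\,y\in\partial D\text{ regular}\}>0\,.
\end{equation}
\end{lemma}

For $v\in\cV$, let $\delta_v(X)$ be the distance from $X$ to the union of the four hypersurfaces $\partial D\times\R$, $\{z=-H\}$, $\{z=v(x)\}$, and $\{z=v(x)+d\}$.

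\begin{lemma}\label{L.meas}
Let $v\in\cV(\kappa)$ and $0<t\le R\le\diam\Omega(v)$. Then
\begin{align}
|B_R(X_0)\cap\{\delta_v<t\}|&\le c(\kappa)\,(t/R)^{1/2}R^N\,,&&X_0\in\R^N\,,\label{m1}\\
|B_R(X_0)\setminus\Omega(v)|&\ge R^N/c(\kappa)\,,&&X_0\in\partial\Omega(v)\,.\label{m2}
\end{align}
\end{lemma}

%%%%%%%%%%%%%%%%
\section{Variational Solution to \eqref{psi}}\label{sec.vs}
%%%%%%%%%%%%%%%%

\subsection{$H^1$-Stability}

By Poincar\'e's inequality in the variable $x$ and the Lax--Milgram theorem, \eqref{psi} has a unique variational solution, and
\begin{equation}\label{H1}
\|\chi[v,f]\|_{H^1(\R^N)}\le c\,\|f\|_{L_2(\Omega(v))}\,.
\end{equation}
The following variant of \cite[Proposition~3.3]{LW21} has a short direct proof.

\begin{lemma}\label{L.stab}
If $v_k\ge-H$, $v_k\to v$ in $C(\bar D)$, and $f_k\rightharpoonup f$ in $L_2(\R^N)$, then $\chi[v_k,f_k]\to\chi[v,f]$ in $H^1(\R^N)$.
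\end{lemma}

\begin{proof}
For some $M$, the sequence $\chi_k:=\chi[v_k,f_k]$ is bounded in $H_0^1(D\times(-H,M))$. Any weak cluster point $\chi$ vanishes a.e. in $\{z>v(x)+d\}$. For $t>1$, the function $\chi(x,-H+t(z+H))$ belongs to $H_0^1(D\times(-H,M))$ and vanishes for $z>v(x)+d/t$, because $v\ge-H$. Hence it belongs to $H_0^1(\Omega(v))$, and letting $t\to1$ gives $\chi\in H_0^1(\Omega(v))$.

The coefficients $\sigma^k$ associated with $v_k$ converge a.e. to $\sigma$, and each function in $C_c^\infty(\Omega(v))$ is a test function in $\Omega(v_k)$ for large $k$. Therefore $\chi=\chi[v,f]$, and the whole sequence converges weakly in $H^1$ and strongly in $L_2$. Finally,
$$
\int\sigma^k|\nabla(\chi_k-\chi)|^2=\int f_k\chi_k-2\int\sigma^k\nabla\chi\cdot\nabla\chi_k+\int\sigma^k|\nabla\chi|^2\longrightarrow\int f\chi-\int\sigma|\nabla\chi|^2=0\,.
$$
\end{proof}

\subsection{H\"older Estimates}

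Given $v\in\cV$ and a ball $B\subset\R^N$, a \emph{local solution in $B$} is a function $w\in H_0^1(\Omega(v))$, extended by zero, such that $\dv(\sigma\nabla w)=0$ in $\Omega(v)\cap B$. Testing with $\varphi w/\sqrt{w^2+\varepsilon^2}$, where $0\le\varphi\in C_c^\infty(B)$, shows that $|w|$ is a subsolution in the whole ball $B$.

We freely use Caccioppoli's inequality and the De Giorgi--Nash--Moser theory \cite[Theorems~8.17, 8.20, 8.22]{GT01}: the local $L_2$--$L_\infty$ bound for non-negative subsolutions, Harnack's inequality, and the interior H\"older estimate. Their constants depend only on $N$, $\sigma_1$, and $\sigma_2$. We also use that solutions with smooth data are smooth up to a smooth Dirichlet boundary and, from either side, up to a smooth interface, with the corresponding local estimates \cite[Theorems~4.18, 4.20]{McL00}.

The first lemma concerns scales at which the graph is almost flat. It is proved by compactness, in the spirit of \cite{AL87}.

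\begin{lemma}\label{L.decay}
For each $\alpha\in(0,1)$ there is an integer $m\ge1$ with the following property. Let $v\in\cV_+$, $X=(x,z)\in\Omega(v)$, and $0<r\le1/m$ be such that $\beta_v(x,r)\le1/m$. If $w$ is a local solution in $B_r(X)$ which is bounded there, then
$$
\osc_{B_{2^{-k}r}(X)}w\le2^{-k\alpha}\osc_{B_r(X)}w\qquad\text{for some }k\in\{1,\dots,m\}\,.
$$
\end{lemma}

\begin{proof}
Assume that, for each $m$, the assertion fails for some $v_m$, $X_m=(x_m,z_m)$, $r_m$, and $w_m$. We pass to the variable $Y=(X-X_m)/r_m\in B_1:=B_1(0)$, and denote the rescaled domain, coefficient, and solution by $\Omega^m$, $\sigma^m$, and $W_m$. After multiplication by a constant,
$$
\osc_{B_1}W_m=1\,,\qquad\osc_{B_{2^{-k}}}W_m>2^{-k\alpha}\,,\quad1\le k\le m\,.
$$
Since $\alpha<1$, we reach a contradiction once we show that, along a subsequence,
\begin{equation}\label{lip}
\limsup_{m\to\infty}\ \osc_{B_t}W_m\le Ct\qquad\text{for all small }t>0\,.
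\end{equation}
Subsequences are extracted below without further notice.

\smallskip

\noindent\textit{Step~1: The Limit Geometry.} Put $A_m:=A_{v_m}(x_m,r_m)$, $J_m:=\sqrt{1+|A_m|^2}$, and
$$
\nn_m:=\frac{(-A_m,1)}{J_m}\,,\qquad a_m:=\frac{v_m(x_m)-z_m}{r_mJ_m}\,,\qquad a_m':=\frac{v_m(x_m)+d-z_m}{r_mJ_m}>0\,.
$$
The slopes $A_m$ may be unbounded. By \eqref{b1}, within $B_1$ the rescaled set $\{z<v_m(x)\}$ lies between the two half-spaces $\{Y\cdot\nn_m<a_m\pm c/m\}$. The same holds for $\{z<v_m(x)+d\}$ with $a_m'$ in place of $a_m$. We may assume that $\nn_m\to\nn$, that $a_m\to a\in[-\infty,\infty]$, and that
$$
\frac{\dist(x_m,\partial D)}{r_m}\to t_1\,,\qquad a_m'\to t_2\,,\qquad\frac{z_m+H}{r_m}\to t_3
$$
in $[0,\infty]$. Then $\sigma^m\to\sigma^\infty$ a.e. in $B_1$, where $\sigma^\infty:=\sigma_1$ in $\{Y\cdot\nn<a\}$ and $\sigma^\infty:=\sigma_2$ elsewhere.

\smallskip

\noindent\textit{Step~2: Interior Points.} If $t_1,t_2,t_3>0$, then a fixed ball $B_{r_*}$ is contained in $\Omega^m$ for large $m$. In this ball $W_m-W_m(0)$ converges, locally uniformly and weakly in $H^1_{loc}$, to a solution of $\dv(\sigma^\infty\nabla W)=0$. The interface being flat or absent, $W$ is locally Lipschitz continuous, and \eqref{lip} follows.

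\smallskip

\noindent\textit{Step~3: A Supporting Half-Space.} Assume from now on that one of the $t_j$ vanishes. We claim that there is a unit vector $e$ such that
\begin{itemize}
\item[(i)] each compact subset of $B_1\cap\{Y\cdot e<0\}$ is disjoint from $\Omega^m$ for large $m$;
\item[(ii)] $a\ne0$, or $\nn=\pm e$, or $\js\,\nn\cdot e\ge0$.
\end{itemize}
Suppose first that $t_1=0$. Choose $\bar x_m\in\partial D$ and positive $\tau_m\to0$ with $|\bar x_m-x_m|\le\tau_mr_m$ and $\tau_m^{1-n}/m\to0$. The set $\partial D\cap B'_{\tau_mr_m}(\bar x_m)$ has surface measure at least $(\tau_mr_m)^{n-1}/c$. By \eqref{b3} and $v_m\in\cV_+$, it contains a regular point $y_m$ with
$$
|\nabla v_m(y_m)-A_m|\le c\,\tau_m^{1-n}/m\,,\qquad\js\,\nabla v_m(y_m)\cdot\nu(y_m)\ge0\,.
$$
Let $e:=-\lim(\nu(y_m),0)$. Then (i) follows from \eqref{ext}, while
$$
\js\,\nn\cdot e=\lim_{m\to\infty}\js\,\frac{A_m\cdot\nu(y_m)}{J_m}\ge0\,.
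$$
If $t_1>0$ and $t_2=0$, take $e:=-\nn$. If $t_1,t_2>0$ and $t_3=0$, take $e:=e_z$, so that (i) is obvious. In this case $\{z<-H\}\subset\{z<v_m(x)\}$ above $D$, because $v_m\ge-H$ there. Hence $\{Y\cdot e_z<0\}\subset\{Y\cdot\nn\le a\}$ near the origin, and $a=0$ forces $\nn=e_z$. The claim is proved.

\smallskip

\noindent\textit{Step~4: A Barrier.} By (i), $W_m$ vanishes on a subset of $B_1$ of positive measure for large $m$, whence $|W_m|\le1$. The subsolutions $|W_m|$ thus converge, weakly in $H^1_{loc}(B_1)$ and strongly in $L_2(B_1)$, to a subsolution $W$ for the coefficient $\sigma^\infty$. It satisfies $0\le W\le1$ and vanishes in $\{Y\cdot e<0\}$.

Let $B^+:=B_{r_*}\cap\{Y\cdot e>0\}$ with $r_*\le1/2$. If $a\ne0$ or $\nn=\pm e$, we choose $r_*$ so small that $\sigma^\infty$ is constant in $B^+$, and let $\nn'$ be any unit vector orthogonal to $e$. Otherwise we put $\nn':=\nn$. Denoting by $P$ the orthogonal projection onto the $(N-2)$-dimensional space $\{e,\nn'\}^\perp$, we define
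$$
b(Y):=N\big(Y\cdot e-(Y\cdot e)^2\big)+(Y\cdot\nn')^2+|PY|^2\,.
$$
Then $\Delta b=-2$, and $b>0$ on $\overline{B^+}\setminus\{0\}$. For $0\le\varphi\in C_c^\infty(B^+)$,
$$
\int\sigma^\infty\nabla b\cdot\nabla\varphi=2\int\sigma^\infty\varphi+N\js\,(\nn\cdot e)\int_{\{Y\cdot\nn=0\}}(1-2Y\cdot e)\,\varphi\,\rd S\,,
$$
the last term being absent when $\sigma^\infty$ is constant in $B^+$. By (ii), $b$ is a supersolution in $B^+$. The comparison principle gives $W\le Cb$ in $B^+$, hence $W\le C|Y|$ in $B_{r_*}$. Consequently, for $2t<r_*$,
$$
\limsup_{m\to\infty}\ \sup_{B_t}|W_m|\le c\lim_{m\to\infty}\Big(\fint_{B_{2t}}W_m^2\Big)^{1/2}=c\Big(\fint_{B_{2t}}W^2\Big)^{1/2}\le Ct\,,
$$
which implies \eqref{lip}.
\end{proof}

We have no control over the location of the remaining scales, but \eqref{b4} bounds their number.

\begin{proposition}\label{P.holder}
Let $\alpha\in(0,1)$, $v\in\cV_+(\kappa)$, $X\in\Omega(v)$, and $0<t\le R\le\diam\Omega(v)$. If $w$ is a local solution in $B_R(X)$ which is bounded there, then
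$$
\osc_{B_t(X)}w\le c(\alpha,\kappa)\,(t/R)^\alpha\osc_{B_R(X)}w\,.
$$
\end{proposition}

\begin{proof}
Let $m$ be given by Lemma~\ref{L.decay}. As $\diam\Omega(v)\le c(\kappa)$ and the oscillation is monotone in the radius, we may assume that $R\le1/m$. Let $o_j$ be the oscillation of $w$ on $B_{2^{-j}R}(X)$, and call $j\ge0$ bad if $\beta_v(x,2^{-j}R)>1/m$. By \eqref{b4}, there are at most $K:=c(m\kappa)^p$ bad indices.

Starting from $j_0:=0$, put $j_{l+1}:=j_l+1$ if $j_l$ is bad, and $j_{l+1}:=j_l+k$ with $k$ from Lemma~\ref{L.decay} otherwise. The quantity $2^{\alpha j_l}o_{j_l}$ at most doubles in a step of the first kind and does not increase in a step of the second kind. Thus $o_{j_l}\le2^K2^{-\alpha j_l}o_0$ for all $l$. Since $j_{l+1}-j_l\le m$, the assertion follows.
\end{proof}

\subsection{$W_q^1$-Estimates}

The fact that $\alpha$ can be taken arbitrarily close to one yields a reverse H\"older inequality with arbitrary exponent.

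\begin{lemma}\label{L.rh}
Let $q\in(2,\infty)$ and $v\in\cV_+(\kappa)$. For every ball $B_R=B_R(X_0)$ in $\R^N$ and every local solution $w$ in $B_{4R}$,
$$
\Big(\fint_{B_R}|\nabla w|^q\Big)^{1/q}\le c(q,\kappa)\Big(\fint_{B_{4R}}|\nabla w|^2\Big)^{1/2}\,.
$$
\end{lemma}

\begin{proof}
We may assume that $B_R$ meets $\Omega(v)$. We may also assume that $R\le\diam\Omega(v)$, since otherwise $\Omega(v)\subset B_{4R}$ and $w=0$. Then
\begin{equation}\label{oscw}
\osc_{B_{2R}}w\le c(\kappa)\,R\,\Big(\fint_{B_{4R}}|\nabla w|^2\Big)^{1/2}\,.
\end{equation}
Indeed, if $B_{3R}\subset\Omega(v)$, this follows from the local bound for $w-\fint_{B_{3R}}w$ and Poincar\'e's inequality. Otherwise $B_{3R}$ meets $\partial\Omega(v)$, and $w$ vanishes on a fixed fraction of $B_{4R}$ by \eqref{m2}. We then apply the local bound and Poincar\'e's inequality to $|w|$.

Let $X\in B_R\cap\Omega(v)$ with $t:=\min\{\delta_v(X),R\}>0$. Since $w$ is harmonic in $B_t(X)$, Proposition~\ref{P.holder} with $\alpha:=1-1/(4q)$ gives
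$$
|\nabla w(X)|\le\frac ct\osc_{B_t(X)}w\le c(q,\kappa)\Big(\frac Rt\Big)^{1/(4q)}\frac1R\osc_{B_{2R}}w\,.
$$
By \eqref{m1}, the mean value of $(R/\min\{\delta_v,R\})^{1/4}$ over $B_R$ is at most $c(\kappa)\sum_{j\ge0}2^{j/4}2^{-j/2}$. Together with \eqref{oscw}, this proves the lemma.
\end{proof}

We now use the following real-variable theorem of Shen \cite[Theorem~3.1]{Sh05}, which builds on \cite{CP98}; see also \cite[Section~4.2]{Sh18}. \emph{Let $T$ be a linear operator on $L_2(\R^N)$ with norm at most $K$, and let $\bar q>2$ and $\gamma_2>\gamma_1>1$. Assume that
$$
\Big(\fint_B|TF|^{\bar q}\Big)^{1/\bar q}\le K\Big(\fint_{\gamma_1B}|TF|^2\Big)^{1/2}
$$
for all balls $B$ and all bounded $F$ with compact support in $\R^N\setminus\gamma_2B$. Then $T$ is bounded on $L_q(\R^N)$ for $2<q<\bar q$, with a bound depending only on $N$, $q$, $\bar q$, $\gamma_1$, $\gamma_2$, and $K$.}

\begin{proposition}\label{P.grad}
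Let $v\in\cV_+(\kappa)$, and let $w\in H_0^1(\Omega(v))$ solve $-\dv(\sigma\nabla w)=f+\dv F$ in $\Omega(v)$ with $f$ and $F$ square integrable. If $f=0$, then $\|\nabla w\|_q\le c(q,\kappa)\|F\|_q$ for all $q\in[2,\infty)$. In general,
\begin{equation}\label{grad}
\|\nabla w\|_{q_1}\le c(\kappa)\big(\|f\|_2+\|F\|_{q_1}\big)\,.
\end{equation}
\end{proposition}

\begin{proof}
For $f=0$, the operator $T:F\mapsto\nabla w$ on $L_2(\R^N,\R^N)$ has norm at most $1/\min\{\sigma_1,\sigma_2\}$. If $F$ vanishes in $5B$, then $w$ is a local solution in $4B$. By Lemma~\ref{L.rh}, Shen's theorem, which holds equally for vector-valued functions, applies with $\gamma_1=4$, $\gamma_2=5$, and any $\bar q$. This is the first assertion.

A function $f\in L_2(\Omega(v))$ can be written as $\dv\nabla\phi$, where $\phi$ solves a Dirichlet problem for the Laplacian in a ball of radius $c(\kappa)$ containing $\Omega(v)$. As $\|\nabla\phi\|_{q_1}\le c(\kappa)\|\phi\|_{H^2}\le c(\kappa)\|f\|_2$, we obtain \eqref{grad}.
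\end{proof}

%%%%%%%%%%%%%%%%
\section{$H^2$-Regularity}\label{sec.h2}
%%%%%%%%%%%%%%%%

In Sections~\ref{sec.h2a} and~\ref{sec.h2b} we consider smooth data with empty coincidence set:
\begin{equation}\label{smooth}
v\in\cV(\kappa)\cap C^\infty(\R^n)\,,\quad v>-H\text{ on }\bar D\,,\quad f\in C_c^\infty(\Omega_1(v)\cup\Omega_2(v))\,.
\end{equation}
We put $\chi:=\chi[v,f]$ and denote the union of the three edges by
$$
E:=\big\{(x,z)\,:\,x\in\partial D\,,\ z\in\{-H,v(x),v(x)+d\}\big\}\,.
$$

\subsection{Weighted $H^2$-Estimates for Smooth Deflections}\label{sec.h2a}

The next lemma takes the place of \cite[Lemma~4.5]{LW21}. It relies on the classical identity behind the $H^2$-estimate in convex domains, see \cite[Section~3.1]{Gr85}.

\begin{lemma}\label{L.id}
Assume \eqref{smooth}, and let $\eta:\R^N\to[0,1]$ be Lipschitz continuous and vanish near $E$. Then
\begin{equation}\label{id}
\|\eta\nabla^2\chi\|_2^2\le c\,\Big(\|f\|_2^2+\big\||\nabla\eta|\nabla\chi\big\|_2^2+I\Big)<\infty\,,
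\end{equation}
where
$$
I:=\sum_{t\in\{0,d\}}\int_D\big(|\nabla v|+|\nabla^2v|\big)\,|\eta\nabla\chi_2|^2(x,v(x)+t)\,\rd x\,.
$$
\end{lemma}

\begin{proof}
\textit{Step~1: Smooth Cross-Section.} Assume first that $\partial D$ is smooth, so that $\chi_i$ is smooth in $\overline{\Omega_i(v)}\setminus E$. The field $Z:=\Delta\chi\,\nabla\chi-\nabla^2\chi\,\nabla\chi$ satisfies $\dv Z=(\Delta\chi)^2-|\nabla^2\chi|^2$ in each $\Omega_i(v)$. Denoting the outer normal to $\Omega_i(v)$ by $\nn_i$, we obtain
\begin{equation}\label{id1}
\int_{\Omega(v)}\sigma\eta^2|\nabla^2\chi|^2=\int_{\Omega(v)}\Big(\frac{\eta^2f^2}{\sigma}+2\sigma\eta\nabla\eta\cdot Z\Big)-\sum_{i=1}^2\int_{\partial\Omega_i(v)}\sigma_i\eta^2Z_i\cdot\nn_i\,\rd S\,.
\end{equation}
Let $S$ be a smooth hypersurface with unit normal $\nn$ and second fundamental form $\mathcal B:=\nabla_S\nn$, and put $g:=\nabla\chi\cdot\nn$. On $S$ we have, for tangential $\tau$,
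$$
\Delta\chi=\Delta_S\chi+g\tr\mathcal B+\nabla^2\chi(\nn,\nn)\,,\qquad\nabla^2\chi(\tau,\nn)=\nabla_Sg\cdot\tau-\mathcal B(\tau,\nabla_S\chi)\,.
$$
Therefore
\begin{equation}\label{id2}
Z\cdot\nn=\big(g\,\Delta_S\chi-\nabla_Sg\cdot\nabla_S\chi\big)+g^2\tr\mathcal B+\mathcal B(\nabla_S\chi,\nabla_S\chi)\,.
\end{equation}
On the two graphs, $|\mathcal B|\,\rd S\le|\nabla^2v|\,\rd x$. Indeed, in the coordinates $x$ the metric dominates the identity, and $\mathcal B=\pm\nabla^2v/\sqrt{1+|\nabla v|^2}$.

Across $\Sigma(v)$ both $\chi$ and $\sigma g$ are continuous. Hence the bracket in \eqref{id2}, multiplied by $\sigma$, has no jump, and $|\nabla\chi_1|\le c|\nabla\chi_2|$ on $\Sigma(v)$. The interface thus contributes at most $cI$ to \eqref{id1}. On $\partial\Omega(v)\setminus E$, formula \eqref{id2} reduces to $Z\cdot\nn=g^2\tr\mathcal B$. So the bottom does not contribute, and the top contributes at most $cI$.

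The lateral part $\Gamma:=\partial\Omega(v)\cap(\partial D\times\R)$ gives a non-positive contribution if $D$ is convex. In general it contributes at most $c\int_\Gamma\eta^2|\nabla\chi|^2\,\rd S$, where $c$ depends on a bound for the curvatures of $\partial D$. Let $\tilde\nu$ be a smooth vector field on $\R^n$ with $\tilde\nu\cdot\nu\ge1/2$ on $\partial D$. Applying the divergence theorem to $\eta^2|\nabla\chi_i|^2(\tilde\nu(x),0)$ in $\Omega_i(v)$, $i=1,2$, we find
$$
\int_\Gamma\eta^2|\nabla\chi|^2\,\rd S\le c\int_{\Omega(v)}\Big(\eta^2|\nabla\chi||\nabla^2\chi|+\big(1+|\nabla\eta|^2\big)|\nabla\chi|^2\Big)+cI\,.
$$
Since $|Z|\le c|\nabla\chi||\nabla^2\chi|$, the estimate \eqref{id} follows from \eqref{H1}, \eqref{id1}, and Young's inequality.

\smallskip

\noindent\textit{Step~2: General Cross-Section.} Let $\rho$ be the signed distance to $\partial D$, positive in $D$. Let $\rho_j$ be its mollification at scale $1/j$, and put $D_j:=\{\rho_j>2/j\}$. For large $j$ these sets are smooth, and $\{\rho>3/j\}\subset D_j\subset D$. If $D$ is convex, then $\rho$ is concave and $D_j$ is convex. If $D$ is of class $C^{1,1}$, then so is $\rho$ near $\partial D$. In that case the curvatures of $\partial D_j$ are uniformly bounded, and one field $\tilde\nu$ serves for all large $j$. In both cases Step~1 applies, with a constant independent of $j$, to the solution $\chi^j$ in $\Omega(v)\cap(D_j\times\R)$.

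Being the orthogonal projection of $\chi$ onto $H_0^1(\Omega(v)\cap(D_j\times\R))$ for the energy scalar product, $\chi^j$ converges to $\chi$ in $H^1$. The support of $\eta$ meets the two graphs over $\bar D$ only above a compact subset of $D$. Near these points $\chi^j-\chi$ solves the homogeneous problem, so that $\nabla\chi^j_2\to\nabla\chi_2$ uniformly there by local regularity. Thus the right-hand side of \eqref{id} passes to the limit and is finite, and we conclude by lower semicontinuity.
\end{proof}

\begin{lemma}\label{L.weight}
Under the assumptions of Lemma~\ref{L.id},
$$
\|\eta\nabla^2\chi\|_2\le c(\kappa)\Big(\|f\|_2+\big\||\nabla\eta|\nabla\chi\big\|_2+\|\eta\nabla\chi\|_{q_1}\Big)\,.
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $\mathcal X$ and the bracket by $\mathcal Y$. The function $F(x,t):=(\eta\nabla\chi_2)(x,v(x)+t)$ on $D\times(0,d)$ satisfies $\|F\|_{q_1}\le\mathcal Y$ and $\|F\|_2+\|\partial_tF\|_2\le c(\mathcal X+\mathcal Y)$. Since $1/p+2/q_0=1$, H\"older's inequality and Lemma~\ref{L.tr} with $q=q_0$ give
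$$
I\le c\,\kappa\sum_{t\in\{0,d\}}\|F(\cdot,t)\|_{L_{q_0}(D)}^2\le c\,\kappa\,\mathcal Y^{2-2/q_0}(\mathcal X+\mathcal Y)^{2/q_0}\,.
$$
As $\mathcal X$ is finite and $2/q_0<2$, the assertion follows from \eqref{id} and Young's inequality.
\end{proof}

\subsection{$H^2$-Regularity for Smooth Deflections}\label{sec.h2b}

The strict sign condition allows us to remove the weight.

\begin{proposition}\label{P.smooth}
Assume \eqref{smooth} and \eqref{strict}. Then $\|\nabla^2\chi\|_2\le c(\kappa)\|f\|_2$.
\end{proposition}

\begin{proof}
Let $\rho:=\dist(\cdot,\partial D)$. As $\rho$ is concave in $D$ or of class $C^{1,1}$ near $\partial D$, there are $\Lambda>0$ and $\rho_0\in(0,1/(4\Lambda))$ such that $\Delta\rho\le\Lambda$ in the sense of distributions in $D_0:=\{x\in D:\rho(x)<\rho_0\}$. For a.e. $x$ we have $\nabla\rho(x)=-\nu(y)$, where $y$ is the boundary point nearest to $x$. Owing to \eqref{strict}, we may decrease $\rho_0$ so that $\js\nabla\rho\cdot\nabla v\le0$ a.e. in $D_0$, and so that $f=0$ in $D_0\times\R$. Then $b:=\rho-\Lambda\rho^2$ satisfies
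$$
\rho/2\le b\le\rho\,,\qquad\Delta b\le0\,,\qquad\js\nabla b\cdot\nabla v\le0\qquad\text{in }D_0\,.
$$
Given a non-negative $\varphi\in C_c^\infty(\Omega(v)\cap(D_0\times\R))$, the function $\bar\varphi(x):=\int_\R\sigma\varphi(x,z)\,\rd z$ is a non-negative test function in $D_0$, and
$$
\nabla\bar\varphi=\int_\R\sigma\nabla_x\varphi\,\rd z+\js\,\varphi(\cdot,v)\nabla v\,.
$$
Regarding $b$ as a function of $(x,z)$, we deduce
$$
\int\sigma\nabla b\cdot\nabla\varphi\,\rd X=\int_{D_0}\nabla b\cdot\nabla\bar\varphi\,\rd x-\js\int_{D_0}\varphi(\cdot,v)\,\nabla b\cdot\nabla v\,\rd x\ge0\,.
$$
Thus $b$ is a supersolution in $\Omega(v)\cap(D_0\times\R)$. Since $\chi$ is bounded \cite[Theorem~8.16]{GT01}, the comparison principle gives $|\chi|\le Cb\le C\delta_E$ in this set, where $\delta_E:=\dist(\cdot,E)$. The set $\{\delta_E<t\}$ has measure at most $Ct^2$. Hence Caccioppoli's inequality yields, for small $t$,
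\begin{equation}\label{edge}
\int_{\{\delta_E<t\}}|\nabla\chi|^2\le\frac C{t^2}\int_{\{\delta_E<2t\}}\chi^2\le Ct^2\,.
\end{equation}
Now put $\eta_k:=\min\{1,(2+k^{-1}\log_2\delta_E)_+\}$. This function vanishes for $\delta_E\le2^{-2k}$, equals one for $\delta_E\ge2^{-k}$, and satisfies $|\nabla\eta_k|\le2/(k\delta_E)$. Using \eqref{edge} on each of the $k$ dyadic layers in between, we get $\||\nabla\eta_k|\nabla\chi\|_2^2\le C/k$. The constant $C$ depends on $v$ and $f$, but it disappears in the limit $k\to\infty$. Lemma~\ref{L.weight} and Fatou's lemma thus give
$$
\|\nabla^2\chi\|_2\le c(\kappa)\big(\|f\|_2+\|\nabla\chi\|_{q_1}\big)\,.
$$
Since $v\in\cV_+(\kappa)$, the last term is bounded by $c(\kappa)\|f\|_2$ according to \eqref{grad}.
\end{proof}

\subsection{$H^2$-Regularity and $H^2$-Estimates for General Deflections}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
In view of \eqref{red} and \eqref{H1}, it suffices to estimate the Hessian of $\chi:=\chi[u,f]$ in terms of $\|f\|_2$. Extend $f$ by zero, let $(v_k)_{k\ge1}$ be given by Lemma~\ref{L.dens}, and choose $f_k\in C_c^\infty(\Omega_1(v_k)\cup\Omega_2(v_k))$ with $f_k\to f$ in $L_2(\R^N)$. For large $k$ we have $v_k\in\cV(c\kappa)$. By Lemma~\ref{L.stab}, $\chi_k:=\chi[v_k,f_k]\to\chi$ in $H^1(\R^N)$.

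(a) Proposition~\ref{P.smooth} applies to $\chi_k$. Each open set $U\Subset\Omega_i(u)$ is contained in $\Omega_i(v_k)$ for large $k$, so that
$$
\|\nabla^2\chi\|_{L_2(U)}\le\liminf_{k\to\infty}\|\nabla^2\chi_k\|_{L_2(U)}\le c(\kappa)\|f\|_2\,.
$$
It remains to let $U$ exhaust $\Omega_i(u)$.

(b) Choose $\eta,\xi,\tilde\xi\in C_c^\infty(D,[0,1])$ such that $\eta=1$ on $D'$, $\xi=1$ near the support of $\eta$, and $\tilde\xi=1$ near the support of $\xi$. Then $\tilde\xi v_k\in\cV_+(c(\kappa,D'))$. The function $\xi\chi_k$ belongs to $H_0^1(\Omega(\tilde\xi v_k))$ and solves
$$
-\dv\big(\sigma\nabla(\xi\chi_k)\big)=\xi f_k-\sigma\nabla\xi\cdot\nabla\chi_k-\dv(\sigma\chi_k\nabla\xi)\quad\text{in }\Omega(\tilde\xi v_k)\,,
$$
with the coefficient associated with $\tilde\xi v_k$. From \eqref{H1}, \eqref{grad}, and Sobolev's inequality we infer that $\|\eta\nabla\chi_k\|_{q_1}\le c(\kappa,D')\|f_k\|_2$. Lemma~\ref{L.weight} then gives $\|\eta\nabla^2\chi_k\|_2\le c(\kappa,D')\|f_k\|_2$, and we pass to the limit as in (a).
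\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
The set $\cU_+$ is closed and convex, so $u\in\cU_+$. Moreover, $u_k\to u$ uniformly. The first two convergences thus follow from Lemma~\ref{L.stab} and Theorem~\ref{Thm1}~(a).

On $D\times(0,d)$, put $F_k(x,t):=\nabla\chi_k(x,u_k(x)+t)$ and $F(x,t):=\nabla\chi(x,u(x)+t)$. Vertical shears preserve the measure, and $\nabla\chi$ can be approximated in $L_2$ by uniformly continuous functions. Hence $F_k\to F$ in $L_2$. In addition, $\|F_k\|_{q_1}$ and $\|\partial_tF_k\|_2$ are bounded by \eqref{grad} and Theorem~\ref{Thm1}~(a). Lemma~\ref{L.tr} with $q=q_0$ shows that the traces of $F_k$ are bounded in $L_{q_0}(D)$. Applied to $F_k-F$ with $q=2$, it shows that they converge in $L_2(D)$. H\"older's inequality completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Breakdown of $H^2$-Regularity}\label{sec.sharp}
%%%%%%%%%%%%%%%%

Both parts of Theorem~\ref{Thm2} rest on a lower bound for positive solutions in a wedge. It involves the angular eigenvalue problem familiar from the theory of corner singularities \cite{Gr85,Lem77}. We use cylindrical coordinates $(r,\vartheta,y)$ in $\R^2\times\R^{n-1}$, the variable $y$ being absent if $n=1$.

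\begin{lemma}\label{L.wedge}
Let $0<\vartheta_0<\omega<2\pi$, and let $a=a(\vartheta)$ be a positive step function on $(0,\omega)$. Assume that $\int_0^\omega a\,(|\phi'|^2-\phi^2)\,\rd\vartheta<0$ for some $\phi\in H_0^1(0,\omega)$. Then there are $\mu\in(0,1)$ and $c_*>0$ such that every positive solution to $\dv(a\nabla\Psi)=0$ in
$$
\mathcal W:=\{0<r<2\,,\ 0<\vartheta<\omega\,,\ |y|_\infty<2\}
$$
satisfies $\Psi(r,\vartheta_0,y)\ge c_*r^\mu\,\Psi(1,\vartheta_0,0)$ for $0<r\le1$ and $|y|_\infty\le1$.
\end{lemma}

\begin{proof}
There is an open interval $\Theta\Subset(0,\omega)$ containing $\vartheta_0$ on which the first Dirichlet eigenvalue $\lambda^2$ of $-(a\phi')'=\lambda^2a\phi$ satisfies $0<\lambda<1$. Let $\phi>0$ be a corresponding eigenfunction. Choose $\mu\in(\lambda,1)$ and $r_0\in(0,1)$ with $(n-1)r_0^2\le\mu^2-\lambda^2$. In
$$
Q:=\{0<r<r_0\,,\ \vartheta\in\Theta\,,\ |y|_\infty<\pi/2\}\,,
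$$
the function $S:=r^\mu\phi(\vartheta)\prod_j\cos y_j$ satisfies
$$
\dv(a\nabla S)=a\,S\,\Big(\frac{\mu^2-\lambda^2}{r^2}-(n-1)\Big)\ge0\,.
$$
It vanishes on $\partial Q$ except on the face $r=r_0$, which is a compact subset of $\mathcal W$. By Harnack's inequality, $\Psi\ge c'\Psi(1,\vartheta_0,0)S$ on this face, with $c'>0$ independent of $\Psi$. For $\varepsilon>0$, the function $(c'\Psi(1,\vartheta_0,0)S-\Psi-\varepsilon)_+$ is then a subsolution with compact support in $Q$, and so it vanishes. This proves the bound for $r\le r_0$. Harnack's inequality gives it for $r_0\le r\le1$.
\end{proof}

\subsection{Necessity of the Sign Condition}

\begin{proof}[Proof of Theorem~\ref{Thm2}~(a)]
By \eqref{m2}, every point of $\partial\Omega(u)$ satisfies Wiener's criterion. Hence $\psi$ is continuous on $\overline{\Omega(u)}$ and equals $h$ on the boundary \cite[Theorem~6.27]{HKM93}. By the strong maximum principle, $\psi>0$ in $\Omega(u)$. Assume for contradiction that $\psi_i\in H^2(\Omega_i(u))$ for some $i\in\{1,2\}$.

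\smallskip

\noindent\textit{Step~1: Choice of a Point on the Edge.} If $G\in L_1(\R^l)$ and $l>n-1$, then $r^{1-n}\int_{B_r(\xi)}|G|\to0$ as $r\to0$ for all $\xi$ outside a set of $(n-1)$-dimensional Hausdorff measure zero \cite[Section~2.4.3]{EG92}. We apply this to $|\nabla^2u|^p$ and to $\mathbf 1_{\Omega_i(u)}|\nabla^2\psi|^2$. Since $u\notin\cU_+$, and since $\nabla u=(\partial_\nu u)\nu$ a.e. on $\partial D$, we find a regular point $x_0\in\partial D$ with the following properties. It is a Lebesgue point of the trace of $\nabla u$, with value $g\,\nu(x_0)$ and $\js g<0$. Moreover, with $X_0:=(x_0,0)$,
\begin{equation}\label{morrey}
\int_{B_r'(x_0)}|\nabla^2u|^p\,\rd x+\int_{B_r(X_0)\cap\Omega_i(u)}|\nabla^2\psi|^2\,\rd X\le Cr^{n-1}\,,\qquad0<r\le1\,.
\end{equation}
By \eqref{b0} and \eqref{morrey}, $\beta_u(x_0,r)\le Cr^{1-1/p}$. By \eqref{b1}, $|A_u(x_0,r)-A_u(x_0,r')|\le c\beta_u(x_0,r)$ for $r/2\le r'\le r$. Therefore $A_u(x_0,r)$ has a limit as $r\to0$, which is $g\nu(x_0)$ by \eqref{b3}. Using \eqref{b1} once more, we see that $u$ is differentiable at $x_0$ with gradient $g\nu(x_0)$.

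Introduce cylindrical coordinates by
$$
Y=\big(y-r\sin\vartheta\,\nu(x_0)\,,\,-r\cos\vartheta\big)\,,\qquad y\perp\nu(x_0)\,,
$$
and define $\omega_1\in(0,\pi)$ by $\cot\omega_1=g$. Each compact subset of the half-space $\{0<\vartheta<\pi\}$ is contained in $(\Omega(u)-X_0)/t$ for small $t>0$. The same holds for the wedge $K_1:=\{0<\vartheta<\omega_1\}$ and $\Omega_1(u)$, and for $K_2:=\{\omega_1<\vartheta<\pi\}$ and $\Omega_2(u)$. We fix a unit vector $e\in K_i$ with coordinates $(1,\vartheta_0,0)$, and set $\gamma(t):=\psi(X_0+te)>0$.

\smallskip

\noindent\textit{Step~2: Upper Bound.} For some $\varepsilon>0$ and all small $t$, the ball $B_{\varepsilon t}(X_0+te)$ lies in $\Omega_i(u)$, where $\nabla^2\psi$ is harmonic. The mean value property and \eqref{morrey} give $|\gamma''(t)|^2\le Ct^{-N}t^{n-1}=Ct^{-2}$. As $\gamma(0+)=h(X_0)=0$, we conclude that
\begin{equation}\label{upper}
\gamma(t)\le Ct|\log t|\qquad\text{for small }t>0\,.
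\end{equation}

\smallskip

\noindent\textit{Step~3: Lower Bound.} Let $a:=\sigma_1$ on $(0,\omega_1)$ and $a:=\sigma_2$ on $(\omega_1,\pi)$. Since
$$
\int_0^\pi a\,(\cos^2\vartheta-\sin^2\vartheta)\,\rd\vartheta=\js\sin\omega_1\cos\omega_1=\frac{\js\,g}{1+g^2}<0\,,
$$
Lemma~\ref{L.wedge} applies with $\omega=\pi$. Consider the functions $Y\mapsto\psi(X_0+tY)/\gamma(t)$, which equal one at $e$. By Harnack's inequality and the interior estimates, any sequence $t\to0$ has a subsequence along which they converge, locally uniformly in the open half-space, to a positive solution of $\dv(a\nabla\Psi)=0$. Hence
$$
\liminf_{t\to0}\frac{\gamma(\tau t)}{\gamma(t)}\ge c_*\tau^\mu\,,\qquad\tau\in(0,1)\,.
$$
Fix $\mu'\in(\mu,1)$, and then $\tau\in(0,1)$ with $c_*\tau^\mu>\tau^{\mu'}$. For some $t_0>0$ we obtain $\gamma(\tau^kt_0)\ge\tau^{k\mu'}\gamma(t_0)$ for all $k\ge0$, which contradicts \eqref{upper}.
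\end{proof}

\subsection{Optimality of the Exponent}

\begin{proof}[Proof of Theorem~\ref{Thm2}~(b)]
We place a sequence of rounded re-entrant edges on the top of $\Omega_2(u)$.

\smallskip

\noindent\textit{Step~1: A Rounded Edge.} Let $R:=2N$. Fix $\zeta\in C_c^\infty(\R^n,[0,1])$ with $\zeta=1$ on $B_{3R}'(0)$. Fix also $h_0\in C_c^\infty(B_{3R}(0),[0,1])$ with $h_0=0$ on $B_R(0)$ and $h_0=1$ on $\partial B_{2R}(0)$. For $\ell\in(0,1]$ and $\varepsilon\in[0,1]$, put
$$
U_{\ell,\varepsilon}(x):=\ell\,\zeta(x)\sqrt{x_1^2+\varepsilon^2}\,,\qquad G_{\ell,\varepsilon}:=B_{3R}(0)\cap\{z<U_{\ell,\varepsilon}(x)\}\,.
$$
For $\varepsilon>0$ we have $\|U_{\ell,\varepsilon}\|_{C^1}+\|U_{\ell,\varepsilon}\|_{W_1^2}\le C\ell$, with $C$ independent of $\ell$ and $\varepsilon$. Let $K(\ell,\varepsilon)$ be the infimum of $\|\nabla^2\Psi\|_{L_2(G_{\ell,\varepsilon})}$ over all harmonic $\Psi\in H^1(G_{\ell,\varepsilon})$ with $0\le\Psi\le1$ which continuously attain the values $h_0$ on the part of the graph of $U_{\ell,\varepsilon}$ lying in $B_{3R}(0)$.

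We claim that $K(\ell,\varepsilon)\to\infty$ as $\varepsilon\to0$. Otherwise, a sequence of such functions converges to a harmonic function $\Psi$ in $G_{\ell,0}$ with $0\le\Psi\le1$ and $\nabla^2\Psi\in L_2(G_{\ell,0})$. The graphs satisfy a uniform exterior cone condition, so $\Psi$ still attains the values $h_0$ on the graph \cite[Theorem~8.27]{GT01}. In particular, $\Psi>0$, and $\Psi$ vanishes on the edge $\{x_1=z=0\}\cap B_R(0)$. Now $G_{\ell,0}$ is part of a wedge of opening $\pi+2\arctan\ell>\pi$. Lemma~\ref{L.wedge} with $a=1$ thus gives $\Psi(r,\vartheta_0,y)\ge r^\mu/C$ with $\mu<1$. On the other hand, for a.e. $y$ the slice $\Psi(\cdot,\cdot,y)$ belongs to $H^2$ of a plane sector, and is therefore H\"older continuous with any exponent less than one. This contradiction proves the claim.

\smallskip

\noindent\textit{Step~2: Superposition.} Choose $\varepsilon_k>0$ with $K(2^{-k},\varepsilon_k)\ge k$, and write $U_k:=U_{2^{-k},\varepsilon_k}$ and $G_k:=G_{2^{-k},\varepsilon_k}$. Take distinct points $\xi_k\in D$ converging to a further point $\xi_*\in D$, and put
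$$
u_k(x):=r_kU_k\Big(\frac{x-\xi_k}{r_k}\Big)\,,\qquad X_k:=(\xi_k,d)\,,\qquad B:=B_{d/2}\big((\xi_*,d)\big)\,.
$$
Note that $\|\nabla^2u_k\|_q=r_k^{n/q-1}\|\nabla^2U_k\|_q$. We choose $r_k\in(0,1/k)$ so small that the $u_k$ have disjoint supports in $D$, that $u_k\le d/4$, and that $B_{3Rr_k}(X_k)\subset B$. If $n\ge2$, we also require $\|u_k\|_{W^2_{n-1/k}(D)}\le2^{-k}$. Then $u:=\sum_ku_k$ has the regularity stated in the theorem.

Every $h\in H_0^2(B)$, extended by zero, vanishes near $\overline{\Omega_1(u)}$ and so belongs to $\cH(u)$. Assume that $\psi_2\in H^2(\Omega_2(u))$ for all these $h$. By the closed graph theorem,
$$
\|\nabla^2\psi\|_{L_2(\Omega_2(u))}\le C\|\nabla^2h\|_{L_2(B)}\,,\qquad h\in H_0^2(B)\,.
$$
For $h:=h_0((\cdot-X_k)/r_k)$, the function $Y\mapsto\psi(X_k+r_kY)$ on $G_k$ is admissible in the definition of $K(2^{-k},\varepsilon_k)$. Both sides of the last inequality scale alike, so $k\le C\|\nabla^2h_0\|_2$ for all $k$, which is absurd.
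\end{proof}

\appendix
%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{L.dens}}\label{app.dens}
%%%%%%%%%%%%%%%%

Let $u^r$ be the mollification of $u$ at scale $r$. Then $u^r\to u$ in $W_p^2(\R^n)$ and uniformly as $r\to0$. We first show that, if $u\in\cU_+$, then
\begin{equation}\label{A1}
\js\,\nabla u^r(y)\cdot\nu(y)\ge-c\,\beta_u(y,r)
\end{equation}
for all small $r$ and all regular $y\in\partial D$. The constraint $u\ge-H$ plays no role here, so we may replace $u$ by $-u$ if necessary and assume that $\js>0$. Write $A:=A_u(y,r)$ and $\beta:=\beta_u(y,r)$. Since $|\nabla u^r(y)-A|\le c\beta$ by \eqref{b1}, we have to prove that $A\cdot\nu(y)\ge-c\beta$. By \eqref{b3}, there are a regular point $y'\in\partial D\cap B_{r/2}'(y)$ and $g\ge0$ such that
\begin{equation}\label{A2}
|A-g\,\nu(y')|\le c\beta\,.
\end{equation}
If $D$ is of class $C^{1,1}$, then $\nu(y')\cdot\nu(y)\ge0$ for small $r$, and we are done.

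Let $D$ be convex. As $u=0$ on $\partial D$, we infer from \eqref{b1} that
\begin{equation}\label{A3}
|A\cdot(\xi-y)|\le cr\beta\,,\qquad\xi\in\partial D\cap\overline{B_r'(y)}\,.
\end{equation}
For $\xi\in D\cap B_r'(y)$ we have $\nu(y')\cdot(\xi-y')\le0$. Together with \eqref{A2}, and \eqref{A3} at the point $y'$, this gives $A\cdot(\xi-y)\le cr\beta$. By convexity, $D\cap B_{r/2}'(y)$ contains a ball $B_{\theta r}'(x)$, where $\theta>0$ depends only on $D$. Maximizing over $\xi$ in this ball yields
$$
A\cdot(x-y)+\theta r|A|\le cr\beta\,.
$$
The ray issuing from $x$ in the direction $\nu(y)$ meets $\partial D$ at a point $x+\tau\nu(y)$. Since $D$ lies on one side of the tangent plane at $y$, we have $0<\tau\le|x-y|\le r/2$. Using \eqref{A3} at this point, we obtain
$$
\tau A\cdot\nu(y)\ge-cr\beta-A\cdot(x-y)\ge\theta r|A|-cr\beta\,.
$$
Hence $A\cdot\nu(y)\ge0$ or $|A|\le c\beta$, and \eqref{A1} is proved.

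By \eqref{b0} and the absolute continuity of the integral, $\beta_u(y,r)\to0$ as $r\to0$, uniformly in $y$. Choose $\Phi\in C_c^\infty(\R^n)$ such that $\Phi\ge1$ on $\bar D$ and $\js\nabla\Phi\cdot\nu\ge1$ at all regular points. Up to a factor, an additive constant, and a cut-off, one can take $|x-x_*|^2$ with $x_*\in D$ in the convex case, and a mollified signed distance in the $C^{1,1}$ case. Then $v_k:=u^{1/k}+\varepsilon_k\Phi$ has all the required properties for large $k$, provided that $\varepsilon_k>0$ tends to zero slowly enough. \qed

%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{L.meas}}\label{app.meas}
%%%%%%%%%%%%%%%%

Note that $R\le c(\kappa)$. Both estimates are clear for the hyperplane $\{z=-H\}$ and the Lipschitz hypersurface $\partial D\times\R$, so only the graphs have to be considered. Write $X_0=(x_0,z_0)$ and $A:=A_v(x_0,2R)$.

Let $X=(x,z)\in B_R(X_0)$ be within distance $t$ of a point $(y,v(y))$. If $|A|\le(R/t)^{1/2}$, then \eqref{b2} gives
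$$
|z-v(x)|\le t+|A|t+c(\kappa)(Rt)^{1/2}\le c(\kappa)(Rt)^{1/2}\,.
$$
If $|A|>(R/t)^{1/2}$, it gives
$$
|z-v(x_0)-A\cdot(x-x_0)|\le t+|A|t+c(\kappa)R\,.
$$
Dividing by $\sqrt{1+|A|^2}$, we see that $X$ is then within distance $c(\kappa)(Rt)^{1/2}$ of a fixed hyperplane. In either case these points $X$ fill a set of measure at most $c(\kappa)R^n(Rt)^{1/2}$. The same argument applies to $v+d$, and \eqref{m1} follows.

Finally, let $z_0=v(x_0)+d$. By \eqref{b2}, there is $\theta=\theta(\kappa)\in(0,1/2)$ such that $v(x)\le v(x_0)+R/4$ whenever $|x-x_0|<\theta R$ and $A\cdot(x-x_0)\le0$. These points $x$ fill at least half of $B_{\theta R}'(x_0)$. For each of them, the segment $\{x\}\times(z_0+R/4,z_0+R/2)$ lies in $B_R(X_0)\setminus\Omega(v)$. This proves \eqref{m2}. \qed

\end{document}
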